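# Sublinearity of semi-infinite branches by extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupier proved that semi-infinite branches are sparse in three geometric random trees. For the radial Poisson tree, he showed that only $o(r^{3/4+\varepsilon})$ of them cross the circle of radius $r$. We give short direct proofs by showing that the progeny of a distant vertex usually dies out. For the radial Poisson tree, one martingale estimate gives the sharp order $\sqrt r$. For the two geodesic trees, sublinearity follows from a local modification, under weaker hypotheses and without any theorem on infinite geodesics.

## 1. Introduction

Let $D_r$ be the open disc of radius $r$ about the origin $O$, and let $C_r$ be its boundary. Trees are rooted and drawn with straight edges. A *highway* is a semi-infinite path from the root. A vertex counts as its own descendant.

Let $\chi_r$ be the number of points of $C_r$ that lie on highways. Let $\chi_r(\theta,c)$ count those in the arc of length $c$ centred at $re^{i\theta}$. Finding the growth rate of $\chi_r$ is the highways and byways problem of Hammersley and Welsh [8]. Coupier [3] studied it for three trees.

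* **The radial Poisson tree.** Fix $\rho>0$, and let $\mathcal N$ be a unit-intensity Poisson process on $\{|x|>\rho\}$. The parent $A(X)$ of $X$ is the point of largest norm among the $Y\in\mathcal N$ with $|Y|<|X|$ and $\operatorname{dist}(Y,[O,X])<\rho$. If there is none, $A(X)=O$.

* **The Euclidean first-passage tree.** Fix $\alpha>1$, and let $\mathcal N$ be a unit-intensity Poisson process on $\mathbb R^2$. The root is the point nearest $O$. It is joined to every other point by the path in $\mathcal N$ minimizing $\sum|X_{i+1}-X_i|^\alpha$. As in [3], in this model $\chi_r$ and $\chi_r(\theta,c)$ count only first exits of highways from $D_r$.

* **The last-passage tree.** The sites of $\mathbb Z_+^2$ carry i.i.d. positive weights with a continuous distribution function and a finite moment of some order greater than 2. The origin is joined to each site by the heaviest up-right path.

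### Previous results

Coupier's main theorem on the radial Poisson tree [3, Theorem 3] says that, for $0<\eta<1/4$ and all $\theta$ and $c>0$,

$$
\begin{gathered}
\chi_r/r^{1-\eta}\to0\ \text{ in mean and a.s.},\qquad \mathbb E\chi_r(\theta,r^\eta)\to0,\\
\limsup_{r\to\infty}\chi_r(\theta,c)\ge1\ \text{ a.s.}
\end{gathered}\tag{1}
$$

His proof couples the tree with a directed forest in a growing rectangle and imports a coalescence estimate from [6]. The almost sure statements also use a straightness theorem and a variance bound. The method extends that of [2], and it gives the same exponent for the radial spanning tree [4]. I know of no later improvement of (1) or of its proof.

Coupier also states that $\mathbb E\chi_r(\theta,c)\to0$ for the first-passage tree with $\alpha\ge2$, and for the last-passage tree with strictly concave shape function and $0<\theta<\pi/2$ [3, Theorems 5 and 7]. These proofs rest on the uniqueness of directed geodesics and the absence of bi-infinite ones [7, 9].

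Ahlberg, Hanson and Hoffman [1] outline a short compactness argument from inputs of that kind. They also point out that Coupier's last-passage proof appears to need differentiability of the shape function. Differentiability has since been proved under a moment of order greater than 4 [10]. For first-passage percolation on $\mathbb Z^2$, sublinearity is proved in [1], and a power-law bound on the density of highways in [5].

### Results

**Theorem A.** *For the radial Poisson tree, there is $C=C(\rho)$ such that, for all large $r$,*
$$C^{-1}\sqrt r\le \mathbb E\chi_r\le C\sqrt r .$$
*Almost surely $\chi_r=o(\sqrt r\log^2r)$. For every $\theta$ and $c>0$, almost surely $\limsup_r\chi_r(\theta,c)\ge1$.*

Isotropy gives $\mathbb E\chi_r(\theta,c)=\frac{c}{2\pi r}\mathbb E\chi_r$. Hence all of (1) holds for every $\eta<1/2$, and this range is optimal.

**Theorem B.** *For the Euclidean first-passage tree with any $\alpha>1$, we have $\mathbb E\chi_r=O(r(\log r)^{-1/4})$. By isotropy, $\mathbb E\chi_r(\theta,c)\to0$.*

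**Theorem C.** *For the last-passage tree, $\mathbb P(z\text{ lies on a highway})\to0$ as $z\to\infty$ with $z_2/z_1$ bounded away from $0$ and $\infty$. Consequently $\mathbb E\chi_r(\theta,c)\to0$ for $0<\theta<\pi/2$, and $\mathbb E\chi_r=o(r)$.*

Theorem C needs neither strict concavity nor differentiability. Its last assertion was left open in [3].

Sections 2, 3 and 4 prove these theorems independently of one another. Section 5 discusses the analogue of the last line of (1) for the two geodesic trees, where I obtain slightly less than is stated in [3].

The proofs of Theorems A–C use textbook probability, including Mecke's formula
$$\mathbb E\sum_{x\in\mathcal N}\Phi(x,\mathcal N\setminus\{x\})=\int\mathbb E\,\Phi(x,\mathcal N)\,dx,$$
and only two facts about the models:

* Finite Euclidean geodesics a.s. exist and are unique [9, Proposition 1.1].
* Mean last-passage times grow at most linearly in the distance [12].

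The guiding idea is the classical one for branching processes: a population of bounded mean size, which can die whenever it is small, dies out. The growing arc in Section 2 is the usual dual of coalescing walks; compare the disturbance flows of [13]. Local modifications of geodesics were used in [11], and averaging over translates, as in Section 4, is used in [5].

Below, $C$ and $c_0$ denote positive constants that may change from line to line.

## 2. The radial Poisson tree

### Polar description

For $t>\rho$ put $a(t)=\arcsin(\rho/t)$, so that $\rho/t\le a(t)\le\pi\rho/(2t)$. Let $B(t,\varphi)$ be the open arc of $\mathbb T=\mathbb R/2\pi\mathbb Z$ with centre $\varphi$ and half-length $a(t)$. For $\rho<t<|X|$,

$$\operatorname{dist}(te^{i\varphi},[O,X])<\rho\iff\arg X\in B(t,\varphi).\tag{2}$$

Regard the radius as time. Points $(t,\varphi)$ arrive with intensity $t\,dt\,d\varphi$, and each paints the arc $B(t,\varphi)$ with its own name. By (2), the parent of a new point is the one whose name it finds at its own angle, or $O$ if that angle is unpainted. In particular, for fixed $X$ and $\rho<r\le|X|$,

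$$\mathbb P(|A(X)|\le r)=\exp\Big(-\int_r^{|X|}2t\,a(t)\,dt\Big)\le e^{-2\rho(|X|-r)}.\tag{3}$$

If $A(X)\ne O$, both ends of the edge $[X,A(X)]$ have component at least $\sqrt{|A(X)|^2-\rho^2}$ in the direction of $X$. Hence

$$[X,A(X)]\text{ meets }\overline{D_r}\ \Longrightarrow\ |A(X)|\le r':=\sqrt{r^2+\rho^2}.\tag{4}$$

By (3), (4) and Mecke's formula, a.s. only finitely many edges meet each disc.

### The survival estimate

**Lemma 1.** *Add to $\mathcal N$ a point $X$ of norm $s>\max(\rho,1)$. The probability $p$ that $X$ has infinitely many descendants is at most $C/\sqrt s$.*

*Proof.* For $t\ge s$, let $I_t\subset\mathbb T$ be the set bearing names of descendants of $X$ at time $t$. Thus $I_s=B(s,\arg X)$. A new point $(t,\varphi)$ adds $B(t,\varphi)$ to this set if $\varphi$ belongs to it, and removes $B(t,\varphi)$ otherwise. In the first case the set stays connected, and in the second its complement does. So $I_t$ is always an arc, possibly empty or full.

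Let $L_t$ be its length. Once $L_t=0$, a.s. no further descendant is born. Hence $\mathbb P(L_t>0)\ge p$ for all $t$.

A point arriving at angle $\varphi$ changes the length by
$$\Delta_t(\varphi)=\begin{cases}|B(t,\varphi)\setminus I_t|,&\varphi\in I_t,\\-|B(t,\varphi)\cap I_t|,&\varphi\notin I_t.\end{cases}$$
For bounded $f$, summing the jumps of $f(L_t)$ with Mecke's formula gives

$$\mathbb Ef(L_T)-f(L_s)=\int_s^Tt\,\mathbb EJ_t\,dt,\qquad J_t=\int_{\mathbb T}\big[f(L_t+\Delta_t(\varphi))-f(L_t)\big]\,d\varphi.\tag{5}$$

The positive and negative parts of $\Delta_t$ have the same integral, namely the measure of the pairs in $I_t\times I_t^c$ at distance less than $a(t)$. Thus $\int\Delta_t=0$, the length is a martingale, and $\mathbb EL_t=2a(s)$.

Put $\lambda=\sqrt s$ and $\varepsilon=\lambda a(s)=O(s^{-1/2})$. We use (5) with the convex function
$$f(x)=e^{-\lambda x}\quad(x>0),\qquad f(0)=1+\varepsilon^2.$$
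We claim that

$$J_t\ge\tfrac13\lambda^2a(t)^3\,\big(\mathbf 1_{\{L_t>0\}}-\lambda L_t\big).\tag{6}$$

Write $L=L_t$ and $a=a(t)$. If $L=0$, both sides vanish. If $L>0$, then since $\int\Delta_t=0$ we may replace the integrand of $J_t$ by
$$R=f(L+\Delta)-f(L)-f'(L)\Delta\ge0.$$
This proves (6) when $L>\pi$, because its right side is then negative.

Suppose $0<L\le\pi$. For each $u\in(0,a)$, the two angles at distance $a-u$ outside the ends of $I_t$ give $\Delta=-\min(u,L)$. There is no wrapping around the circle, since $2a<\pi$. At these angles:

* if $u<L$, then $R=e^{-\lambda L}(e^{\lambda u}-1-\lambda u)\ge e^{-\lambda L}\lambda^2u^2/2$;
* if $u\ge L$, then $R=\varepsilon^2+1-(1+\lambda L)e^{-\lambda L}\ge\varepsilon^2\ge\lambda^2u^2$.

Integrating over $u$ gives $J_t\ge\frac13\lambda^2a^3e^{-\lambda L}$. Since $e^{-\lambda L}\ge1-\lambda L$, this proves (6).

Taking expectations gives $\mathbb EJ_t\ge\frac13\lambda^2a(t)^3(p-2\varepsilon)$. The left side of (5) is at most $1+\varepsilon^2-e^{-2\varepsilon}\le\varepsilon^2+2\varepsilon$. Also $\lambda^2\int_s^\infty t\,a(t)^3dt\ge\rho^3$. Letting $T\to\infty$ in (5) yields
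$$p\le2\varepsilon+3\rho^{-3}(\varepsilon^2+2\varepsilon)\le C/\sqrt s.\qquad\square$$

### The upper bounds in Theorem A

Let $H_r$ count the highway vertices $X$ with $|A(X)|\le r<|X|$. The parent of $X$ depends only on points of smaller norm, and its progeny only on points of larger norm. The two are therefore independent. Mecke's formula, (3) and Lemma 1 give, for large $r$,
$$\mathbb EH_r\le\int_r^\infty e^{-2\rho(s-r)}\,\frac C{\sqrt s}\,2\pi s\,ds\le C\sqrt r.$$

It follows that $\sum_kH_{2^k}/(2^{k/2}k^2)<\infty$ a.s. Now $H_r$ counts the distinct initial pieces of highways stopped at their first vertex of norm greater than $r$, so it is nondecreasing in $r$. Hence $H_r=o(\sqrt r\log^2r)$ a.s.

Let $M_r$ be the number of Poisson points in $\{r\le|x|\le r'\}$. A segment meets a circle at most twice, so (4) gives
$$\chi_r\le2H_{r'}+2M_r.$$
Here $\mathbb EM_r=\pi\rho^2$. Moreover, each annulus $\{n\rho^2\le|x|^2\le(n+2)\rho^2\}$ has area $2\pi\rho^2$, so it contains more than $2\log n$ points with probability $O(n^{-2})$. By Borel–Cantelli, $M_r=O(\log r)$ a.s. Both upper bounds follow.

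### The remaining assertions of Theorem A

**Lemma 2.** *Fix $\theta$, $\delta>0$ and $r>\rho$. With probability at least $1-C/(\delta^2r)$, there is a highway whose vertices of norm greater than $r$ all have angle within $\delta$ of $\theta$.*

*Proof.* Follow the ancestors of the point $ne^{i\theta}$, revealing $\mathcal N$ in order of decreasing radius $t$. By (2), the angle jumps at rate $2t\,a(t)$, by an amount uniform on $(-a(t),a(t))$. Lifted to $\mathbb R$, it is a martingale whose variance at radius $r$ is at most $\frac23\int_r^\infty t\,a(t)^3dt\le C/r$.

By Doob's inequality, it stays within $\delta$ of $\theta$ down to radius $r$ with probability at least $1-C/(\delta^2r)$. By Fatou's lemma, with at least that probability this happens for infinitely many integers $n$. Since $|A(ne^{i\theta})|\to\infty$ a.s., these ancestral paths then form an infinite, locally finite subtree. König's lemma gives the highway. $\square$

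Take $\delta=\sqrt{2C/r}$. With probability at least $1/2$ the highway of Lemma 2 exists, and by (2) it meets $C_r$ within angle $\delta+a(r)$ of $\theta$. By isotropy,
$$\frac{\delta+a(r)}\pi\,\mathbb E\chi_r\ge\frac12,$$
which is the lower bound.

Finally, let $r\to\infty$ in Lemma 2, for rational $\theta$ and $\delta$. Almost surely, every open cone contains highway points of arbitrarily large norm.

Fix $n$. From the tree formed by the highways, discard the finitely many edges that meet $D_n$. The remaining edges form finitely many connected sets. Their radial projections are finitely many arcs with dense union, so they miss only finitely many directions. By Fubini's theorem and isotropy, any given $\theta$ is a.s. not missed.

This holds for every $n$. So highways a.s. meet the ray of direction $\theta$ at arbitrarily large radii $r$, and at those radii $\chi_r(\theta,c)\ge1$. Theorem A is proved. $\square$

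## 3. The Euclidean first-passage tree

We delete descendants of a vertex one at a time, which can only shrink its progeny. Let $r$ be large, and put $R=\sqrt{\log r}$. Call an edge *long* if its length is at least $R$.

**Edge counts.** Choose $\beta>0$ with $2(\frac12+\beta)^\alpha<1$. If $[x,y]$ is an edge, the disc of radius $\beta|x-y|$ about its midpoint contains no Poisson point, since such a point would give a cheaper route. By Mecke's formula, the expected number of edges of length at least $\ell$ that meet a set $S$ is at most
$$\int_{|h|\ge\ell}\operatorname{area}\{x:\operatorname{dist}(x,S)\le|h|\}\;e^{-\pi\beta^2|h|^2}\,dh.$$
So on average at most $Cr$ edges meet $C_r$. Likewise, on average at most $Cre^{-c_0R^2}$ long edges meet a given centred annulus of width $2R$ in $D_{2r}$.

**Choice of an annulus.** Let $\Gamma$ be the set of non-root vertices outside $D_r$ whose strict ancestors all lie in $D_r$. Their progenies $P(v)$ are disjoint, and $\mathbb E|\Gamma|\le Cr$. We have
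$$\chi_r\le1+\#\{v\in\Gamma:P(v)\text{ is infinite}\},$$
where the $1$ allows for a root outside $D_r$.

Say that $v$ *ends in* a set $U$ if $P(v)$ is finite and its point of largest norm lies in $U$. The ring $D_{2r}\setminus D_r$ contains $\lfloor r/2R\rfloor$ disjoint annuli of width $2R$. So we can fix a deterministic one,
$$U=D_{t+2R}\setminus D_t,$$
in which on average at most $CR$ vertices of $\Gamma$ end.

Call $v\in\Gamma$ *exceptional* if it ends in $U$, or if some point of $P(v)$ is joined to its parent by a long edge meeting $U$. The expected number $b$ of exceptional vertices satisfies

$$b\le CR+Cre^{-c_0R^2}.\tag{7}$$

Put $n(v)=|P(v)\cap U|$.

**Lemma 3.** *Let $v\in\Gamma$ be non-exceptional, with $P(v)$ infinite or $n(v)\ge1$. Then $P(v)\cap U$ contains a vertex $w$ together with its parent $u$, and $|w-u|<R$.*

*Proof.* In both cases $P(v)$ has a point outside $D_{t+2R}$. On the path from the root to that point, every vertex outside $D_r$ belongs to $P(v)$. Let $w'$ be the first vertex of this path outside $D_{t+2R}$, and let $w$ be its parent.

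The edge $[w,w']$ meets $U$, so it is not long. Hence $t+R<|w|<t+2R$, and $w\in P(v)$. The edge from $w$ to its parent $u$ also meets $U$, so it is not long either. Thus $|u|>t$. Also $|u|<t+2R$, by the choice of $w'$. $\square$

**Deletion.** Remove this $w$ from $\mathcal N$. The root is unchanged, and so is every geodesic that avoids $w$. Hence $v$ stays in $\Gamma$, the vertex $u$ stays in $P(v)$, and $P(v)$ gains no point. So $n(v)$ strictly decreases but stays positive, and $w$ lies within distance $R$ of the new $P(v)\cap U$.

Define
$$
\begin{aligned}
m_j&=\mathbb E\,\#\{v\in\Gamma:1\le n(v)\le j\},\\
\Phi_j(w,\mathcal N)&=\#\{v\in\Gamma:1\le n(v)\le j,\ \operatorname{dist}(w,P(v)\cap U)<R\}.
\end{aligned}
$$
The deletion argument and Mecke's formula give
$$m_{j+1}\le b+\mathbb E\sum_{w\in\mathcal N}\Phi_j(w,\mathcal N\setminus\{w\})=b+\mathbb E\int\Phi_j(w,\mathcal N)\,dw\le b+\pi R^2j\,m_j.$$
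Since $m_0=0$, we get $m_k\le b(\pi R^2k)^k$.

By Lemma 3, each $v\in\Gamma$ with infinite progeny is exceptional, or has $1\le n(v)\le k$, or has $n(v)>k$. Because progenies are disjoint, at most $|\mathcal N\cap U|/k$ vertices are of the last kind. Therefore
$$\mathbb E\chi_r\le1+b+b(\pi R^2k)^k+CrR/k.$$

Take $k=\lceil R^{3/2}\rceil$. Then $(\pi R^2k)^k=r^{o(1)}$, so by (7) the first three terms are $O(r^{1-c_0})$. The last is $O(r(\log r)^{-1/4})$. Theorem B is proved. $\square$

## 4. The last-passage tree

Extend the weights $\omega$ to $\mathbb Z^2$. Subtracting a constant changes no geodesic, so we may assume that their essential infimum is $0$. The *level* of a site $x$ is $x_1+x_2$. Put $e=e_1-e_2$.

Let $G(x,y)$ be the largest weight of an up-right path from $x$ to $y$, both ends included, or $-\infty$ if there is no such path. Throughout, $y\to\infty$ means that $y_2/y_1$ stays in a fixed compact subset of $(0,\infty)$.

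We use the standard crossing inequality. If the geodesics from $x$ to $y'$ and from $x'$ to $y$ meet, then exchanging their tails gives

$$G(x,y')+G(x',y)\le G(x,y)+G(x',y').\tag{8}$$

**Lemma 4.** *As $y\to\infty$, both $\mathbb E|G(0,y+e)-G(0,y)|$ and $\mathbb E|G(e,y)-G(0,y)|$ stay bounded.*

*Proof.* Let $\mu(y)=\mathbb EG(0,y)$. Apply (8) with $x=0$, $x'=e_1$ and $y'=y+e_1$. This gives $\mu(y+e_1)+\mu(y-e_1)\le2\mu(y)$, and the same holds for $e_2$. Since $\mu$ is nonnegative and grows at most linearly, this concavity implies
$$\mu(w)-\mu(w-e_i)\le\mu(w)/w_i\le C\qquad\text{as }w\to\infty.$$
The site $w=y+e_1$ has predecessors $y$ and $y+e$. So $G(0,w)$ exceeds each of $G(0,y)$ and $G(0,y+e)$ by a nonnegative amount of mean at most $C$. This proves the first bound. The reflection $x\mapsto y-x$ gives the second. $\square$

### Killing a thin progeny

We allow several roots. Given a finite set $S$ on level $0$ and a deterministic $h:S\to\mathbb R$, put
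$$F(y)=\max_{x\in S}\,\big(h(x)+G(x,y)\big).$$
The parent of a reachable site $y$ of positive level is whichever of $y-e_1$ and $y-e_2$ has the larger $F$. There are a.s. no ties. Each such site descends from the root attaining the maximum above. Ancestral paths cannot cross without merging, so the descendants of a site on a given level form an interval.

Call a site *$K$-thin at level $n$* if its descendants on that level form a nonempty interval $\{u+e,\dots,u+(j-1)e\}$ with

$$\sum_{i=0}^{j-1}\Big(1+\big|F(u+(i+1)e)-F(u+ie)\big|\Big)\le K.\tag{9}$$

**Lemma 5.** *For each integer $K\ge1$ there are $m$ and $\kappa>0$, depending only on $K$ and the law of the weights, such that*
$$\mathbb P(x\text{ has descendants on level }n\text{ but none on level }n+m)\ge\kappa\,\mathbb P(x\text{ is }K\text{-thin at level }n).$$

*Proof.* Choose $\beta>0$ with $\mathbb P(\omega>\beta)>0$, and an integer $M$ with $M\beta>K+1$. Put $m=K+2M$. Condition on the weights up to level $n$, suppose that $x$ is thin, and write $u'=u+je$. Consider the following two requirements.

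* The $M$ sites directly above $u$ and the $M$ sites directly to the right of $u'$ have weights greater than $\beta$.
* All sites on levels $n+1,\dots,n+m$ that are reachable from the interval of descendants have weights less than $1/m$.

They concern disjoint sets of sites, of bounded size. So they hold together with conditional probability at least some $\kappa>0$.

Suppose they hold, and that a site $y$ on level $n+m$ descends from a site $v$ of the interval. Then $F(y)\le F(v)+1$. But $j\le K$, so coordinatewise $y\ge u+Me_2$ or $y\ge u'+Me_1$. By (9), this gives $F(y)\ge F(v)-K+M\beta>F(v)+1$, a contradiction. $\square$

### Moving the root

**Lemma 6.** *As $w\to\infty$, the probability that $w$ has the same parent in the trees rooted at $0$ and at $e$ tends to $1$.*

*Proof.* Put $y=w-e_1$ and $G_{kl}=G(ke,y+le)$. By (8),
$$Q_{kl}:=G_{kl}+G_{k+1,l+1}-G_{k,l+1}-G_{k+1,l}\ge0$$
for fixed $k,l$ and large $y$.

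The two parents are determined by the signs of $G_{01}-G_{00}$ and $G_{11}-G_{10}$. These two numbers differ by $Q_{00}$. Conditioning on all weights except $\omega(y+e)$ gives
$$\mathbb P(|G_{01}-G_{00}|\le\varepsilon)\le\sup_t\mathbb P(|\omega-t|\le\varepsilon),$$
which tends to $0$ with $\varepsilon$. So it suffices to show that $Q_{00}\to0$ in probability.

Suppose instead that $\mathbb P(Q_{00}>\varepsilon)\ge2/J$ along a sequence of $y$, for some $\varepsilon>0$ and some integer $J$. The $J$ events $\{Q_{ii}>\varepsilon\}$, $0\le i<J$, are translates of one another. By Bonferroni's inequality, some two of them occur together with probability at least $J^{-2}$. Translating and passing to a subsequence, we find a fixed $j\ge1$ with

$$\mathbb P(Q_{00}>\varepsilon,\ Q_{jj}>\varepsilon)\ge J^{-2}.\tag{10}$$

Put $q=j+1$. On the event in (10),
$$G_{10}-G_{00}+\varepsilon<G_{11}-G_{01},\qquad G_{1q}-G_{qq}+\varepsilon<G_{11}-G_{q1}.$$
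The second inequality says that $\sum_{1\le k,l\le j}Q_{kl}>\varepsilon$.

Take the three roots $0,e,qe$, with $h(e)=0$. Let $h(0)$ and $h(qe)$ be the least multiples of $\varepsilon$ strictly exceeding $G_{10}-G_{00}$ and $G_{1q}-G_{qq}$, respectively. Then $y+e$ descends from $e$, while $y$ and $y+qe$ do not. So the descendants of $e$ on this level lie strictly between $y$ and $y+qe$.

By Lemma 4, all differences among the $G_{kl}$, $0\le k,l\le q$, are tight. Hence there are $K$ and a finite set of functions $h$, both independent of $y$, with the following property. With probability at least $J^{-2}/2$, the site $e$ is $K$-thin at the level of $y$ for one of these $h$.

For each fixed $h$, however, the probability that the last level occupied by descendants of $e$ lies in $[n,n+m)$ tends to $0$ as $n\to\infty$. By Lemma 5, so does the probability that $e$ is $K$-thin at level $n$. This is a contradiction. $\square$

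### Proof of Theorem C

Return to the single root $0$. Let $p_k(z)$ be the probability that $z$ has a descendant $k$ levels above it. For fixed $k$, this event depends on the parents of boundedly many sites near $z$. Lemma 6 and translation invariance therefore give

$$p_k(z+e)-p_k(z)\to0\qquad\text{as }z\to\infty.\tag{11}$$

Fix $K$, take $m$ and $\kappa$ from Lemma 5, and fix a multiple $n$ of $m$. Put
$$s_k=\sum_{i=0}^{n-1}p_k(z+ie).$$
For $k\le n$, the descendants of these $n$ sites, $k$ levels higher, form disjoint intervals in a segment of at most $2n$ sites. Each pair of adjacent sites appears in at most two of the corresponding sums (9). By Lemma 4 and Markov's inequality, for large $z$ the expected number of nonempty intervals violating (9) is at most $Cn/K$. Here $C$ does not depend on $n$ or $K$.

Lemma 5 now gives
$$s_k-s_{k+m}\ge\kappa(s_k-Cn/K)\ge\kappa(s_n-Cn/K).$$
Sum over $k=0,m,\dots,n-m$. Since $s_0=n$, we obtain $s_n\le m/\kappa+Cn/K$. By (11), $s_n=np_n(z)+o(1)$. Thus
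$$\limsup_{z\to\infty}\mathbb P(z\text{ lies on a highway})\le\limsup_{z\to\infty}p_n(z)\le\frac m{\kappa n}+\frac CK.$$
Letting $n\to\infty$ and then $K\to\infty$ proves the first assertion.

Each edge meets $C_r$ at most once. So $\chi_r(\theta,c)$ is at most the number of highway sites within distance $c+1$ of $re^{i\theta}$, and its mean tends to $0$ for $0<\theta<\pi/2$. Finally, there are $O(r)$ sites within distance $1$ of $C_r$, and only $O(\delta r+1)$ of them lie within angle $\delta$ of an axis. Since $\delta$ is arbitrary, $\mathbb E\chi_r=o(r)$. $\square$

## 5. Rays in the geodesic trees

Coupier supplements his two geodesic theorems with the assertion that $\limsup_r\chi_r(\theta,c)\ge1$ a.s. His argument [3, §3.2] is separate from sublinearity, and shows that *highways a.s. meet the ray of direction $\theta$ at arbitrarily large radii*. For completeness we derive this statement from published results on directions. Nothing above depends on this section.

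In the first-passage tree with $\alpha>1$, a.s. every direction is the asymptotic direction of some highway [9, Theorem 1.9]. So every open cone contains distant highway points, and the last two paragraphs of Section 2 apply verbatim.

In the last-passage tree, the axes are highways. Let $0<\theta<\pi/2$, and suppose that the shape function is strictly concave and differentiable in direction $\theta$. By [7, Theorem 2.1], a.s. every highway has a direction, every direction occurs, and exactly one highway $\gamma$ has direction $\theta$.

By planarity, subsequential limits of highways with directions $\theta\pm1/k$ have direction $\theta$, so they equal $\gamma$. Hence, for every $n$, there are two highways with directions on opposite sides of $\theta$ that share their first $n$ steps. The union of their remaining parts is connected, so it meets the ray on level $n$ or higher.

This falls short of the wording of the supplement in two respects, as does the argument in [3]:

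* In the first-passage tree, it does not show that the meetings with the ray occur at *first* exits from discs.
* In the last-passage tree, it omits directions of non-differentiability. There are none if the weights have a moment of order greater than 4 [10, Theorem 2.1].

Neither point affects Theorems A, B or C.
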